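\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\LARGE A short proof of well-posedness for parabolic flows\\[4pt]
with dynamic flux on the boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small Abstract. We give a short proof of the theorem of Barbu, Favini and
Marinoschi on multivalued, time dependent parabolic equations with Wentzell
boundary conditions. The finite difference approximations are shown to form a
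Cauchy sequence, with error $O(\sqrt h)$, and the flux is found afterwards by
the Hahn--Banach theorem. The proof extends to weakly coercive potentials, for
which two examples show that the notion of solution must be adjusted.}

\medskip

{\small MSC 2020: 35K55, 35K61, 47J35, 65M15}

\medskip

{\small Keywords: dynamic boundary conditions, convex potentials, implicit
Euler scheme, convex duality}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded domain with Lipschitz boundary
$\Gamma$ and outward normal $\nu$, and let $0<T<\infty$. We are concerned with
the problem
\begin{align}
y_t-\nabla\cdot\beta(t,x,\nabla y)&\ni f &&\text{in }Q:=(0,T)\times\Omega,
\label{p1}\\
y_t+\beta(t,x,\nabla y)\cdot\nu&\ni g &&\text{on }\Sigma:=(0,T)\times\Gamma,
\label{p2}\\
y(0)&=y_0 &&\text{in }\Omega. \label{p3}
\end{align}
The hypotheses are numbered as in \cite{BFM}, and the inequalities in them are
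required for all values of the variables.

\medskip

(H$_1$) $\beta(t,x,\cdot)=\partial j(t,x,\cdot)$, where
$j:\overline Q\times\R^N\to\R$ is continuous, and convex in its last variable.

(H$_2$) (strong coercivity) For some $1<p<\infty$, $C_1,C_2>0$ and
$C_1^0,C_2^0\in\R$,
\[
C_1|r|^p+C_1^0\le j(t,x,r)\le C_2|r|^p+C_2^0 .
\]

(H$_3$) (weak coercivity) $j(t,x,r)/|r|\to\infty$ as $|r|\to\infty$, uniformly
in $(t,x)$.

(H$_4$) (symmetry) $j(t,x,r)\le\gamma_1j(t,x,-r)+\gamma_2$ for some
$\gamma_1>0$, $\gamma_2\ge0$.

(H$_5$) (regularity in $t$) For some $L>0$,
\[
j(t,x,r)\le j(s,x,r)+L|t-s|\,j(t,x,r).
\]

In \cite{BFM}, (H$_1$) also asks for a regular section of $\beta(t,x,0)$, which
we do not need. Moreover, (H$_3$) there also asks that the conjugate $j^*$ be
uniformly superlinear, which follows from the continuity of $j$. For a positive
$a\in C^1(\overline Q)$, the potential $a(t,x)(|r|^p+|r|)$ is strongly coercive
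and gives a multivalued $\beta$, while $a(t,x)|r|\log(1+|r|)$ is only weakly
coercive.

Quasilinear equations with a single-valued flux and dynamic boundary conditions
were studied, e.g., in \cite{GW}, \cite{Gal}. The main theorem of Barbu, Favini
and Marinoschi \cite[Theorem 3.2]{BFM} states that, under (H$_1$), (H$_2$),
(H$_5$), problem \eqref{p1}--\eqref{p3} has a unique strong solution, which is
Lipschitz in the initial datum and is the limit of the implicit difference
scheme. Their proof extracts weak limits and obtains strong convergence from
Helly's theorem and Lions' lemma, separately for $p\ge2$ and $p<2$. It then
identifies the limit of the discrete fluxes by maximal monotonicity. Existence
and uniqueness can also be reached through the theory of time dependent
subdifferentials of Kenmochi \cite{Ke} and Yamada \cite{Ya}, after computing the
subdifferential of the energy. For a duality approach to related weakly coercive
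equations, see \cite{Ma}.

The proof below uses no existence theorem for evolution equations, no compact
embedding and no passage to the limit in $\beta$. It rests on three
observations. First, (H$_5$) says that the energies at times $s$ and $t$ differ
by a factor of at most $e^{L|t-s|}$, so that a single a priori estimate is
enough. Second, the discrete solution can be interpolated so that $f$ and $g$
cancel exactly when two step sizes are compared, which gives a Cauchy estimate
at once. Third, the limit minimizes a convex integral on $Q$, and its flux is a
Lagrange multiplier, supplied by the same lemma that solves the discrete system.
The conclusion is stronger than in \cite{BFM}: the scheme converges in
$L^2(\Omega)\times L^2(\Gamma)$, uniformly in time, with order $1/2$, for every
$p>1$.

The underlying tools are classical. Comparing two approximations by monotonicity
is the standard argument for Yosida approximations \cite{Br}, and error
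estimates of this type for the implicit scheme with a time independent energy
are found in \cite{Ru}, \cite{NSV}. The multiplier comes from the perturbation
method of convex duality \cite[Chapter III]{ET}, and its $L^\infty$ version goes
back to Rockafellar \cite{Ro}. For related results on Euler--Lagrange equations
under general growth, see \cite{KK}, \cite{HHT}, \cite{RS}.

Section 2 introduces the energy, and Section 3 proves the main result, Theorem
\ref{main}. Section 4, which is not needed for it, carries the proof over to the
weakly coercive case, without (H$_4$). There we also show that the corresponding
statement, \cite[Theorem 4.4]{BFM}, requires a correction.

\section{Notation and functional framework}

We work in the Hilbert space $X=L^2(\Omega)\times L^2(\Gamma)$, with scalar
product $\la\cdot,\cdot\ra$ and norm $\|\cdot\|$. The norm of $L^2(0,T;X)$ is
$\|\cdot\|_T$. Throughout, $f\in L^2(Q)$, $g\in L^2(\Sigma)$ and $F=(f,g)$. Let
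$\gamma:W^{1,1}(\Omega)\to L^1(\Gamma)$ be the trace operator. For
$1\le q<\infty$ we set
\begin{align*}
U_q&=\{v\in L^2(\Omega);\ \nabla v\in L^q(\Omega)^N,\ \gamma(v)\in L^2(\Gamma)\},\\
V_q&=\{v\in L^2(Q);\ \nabla v\in L^q(Q)^N,\ \gamma(v)\in L^2(\Sigma)\},
\end{align*}
where $\nabla$ acts on $x$ only. Identifying $v$ with $(v,\gamma(v))$, we regard
these as subspaces of $X$ and $L^2(0,T;X)$. A \emph{flux} of $v$ is an
integrable field $\eta$ such that $\eta\in\beta(t,x,\nabla v)$ a.e., either in
$Q$ or, for fixed $t$, in $\Omega$.

For $\eta\in L^1(\Omega)^N$ and $w\in X$, the relation
$(-\nabla\cdot\eta,\eta\cdot\nu)=w$ means, by the usual definition of the normal
trace, that
\begin{equation}\label{green}
\int_\Omega\eta\cdot\nabla\psi\,dx=\la w,\psi\ra
\quad\text{for all }\psi\in C^1(\overline\Omega).
\end{equation}
If $\eta\in L^{p'}(\Omega)^N$, where $p'=p/(p-1)$, then \eqref{green} extends to
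all $\psi\in U_p$. Indeed, by truncation we may suppose that $\psi$ is bounded.
It is then the limit in $W^{1,p}(\Omega)$ of uniformly bounded smooth functions
(extend, truncate and mollify). These converge in
$L^1(\Omega)\times L^1(\Gamma)$ and so, being uniformly bounded, in $X$.

The energy at time $t$ is
\[
\Phi_t(v)=\int_\Omega j(t,x,\nabla v)\,dx\ \text{ if }v\in U_1,\qquad
\Phi_t=+\infty\ \text{ on }X\setminus U_1 .
\]

\begin{lemma}\label{energy}
Assume {\rm(H$_1$)}, {\rm(H$_5$)} and either {\rm(H$_2$)} or {\rm(H$_3$)}. Then
$j\ge0$, each $\Phi_t$ is proper, convex and lower semicontinuous on $X$, and
\begin{equation}\label{ratio}
\Phi_t\le e^{L|t-s|}\Phi_s\quad\text{for }s,t\in[0,T].
\end{equation}
On each set $\{\Phi_t\le c\}$, convergence in $X$ implies weak convergence in
$W^{1,1}(\Omega)$.
\end{lemma}

\begin{proof}
Fix $x,r$. Adding (H$_5$) to the same inequality with $s,t$ exchanged gives
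$j(t)+j(s)\ge0$ for $s\ne t$, so $j\ge0$ by continuity. Applying (H$_5$) on $k$
equal subintervals gives $(1-L|t-s|/k)^kj(t)\le j(s)$ for large $k$, whence
\eqref{ratio}. Clearly $\Phi_t$ is convex and finite at $0$.

Let $v_k\to(v,z)$ in $X$, with $\Phi_t(v_k)\le c$. The gradients $\nabla v_k$
are relatively weakly compact in $L^1$, by the reflexivity of $L^p$ under
(H$_2$) and by the Dunford--Pettis theorem under (H$_3$). Their only possible
weak limit is $\nabla v$. Hence $v_k\to v$ weakly in $W^{1,1}(\Omega)$, and so
$z=\gamma(v)$. The set
$\{\theta\in L^1(\Omega)^N;\ \int_\Omega j(t,x,\theta)\,dx\le c\}$ is convex and,
by Fatou's lemma, closed. It is therefore weakly closed, and $\Phi_t(v)\le c$.
\end{proof}

We shall use the following form of the Hahn--Banach theorem
\cite[Chapter I]{ET}: a convex function from a normed space to
$[-\infty,+\infty]$ which is finite at $0$ and bounded above near $0$ has a
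subgradient at $0$ in the dual space.

\section{The strongly coercive case}

Here we assume (H$_1$), (H$_2$), (H$_5$) and $y_0\in U_p$. By (H$_2$), the
domain of $\Phi_t$ is $U_p$. We write $J(\theta)=\int_Sj(\cdot,\theta)$, where
$S$ is either $\Omega$ (with $t$ fixed) or $Q$.

\begin{lemma}\label{flux}
Let $(S,V)$ be $(\Omega,U_p)$ or $(Q,V_p)$, let $\ell:V\to\R$ be linear, and let
$u$ minimize $J(\nabla v)-\ell(v)$ over $v\in V$. Then $u$ has a flux
$\eta\in L^{p'}(S)^N$ such that $\int_S\eta\cdot\nabla\psi=\ell(\psi)$ for all
$\psi\in V$.
\end{lemma}

\begin{proof}
The function
\begin{equation}\label{value}
m(\theta)=\inf_{v\in V}\{J(\nabla v+\theta)-\ell(v)\}
\end{equation}
is convex on $L^p(S)^N$ and finite at $0$. It is bounded above on bounded sets,
since $m\le J$. So it has a subgradient $\eta\in L^{p'}(S)^N$ at $0$, that is,
\begin{equation}\label{mult}
J(\nabla u)-\ell(u)+\int_S\eta\cdot\theta\le J(\nabla v+\theta)-\ell(v)
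\quad\text{for all }v,\theta.
\end{equation}
The choice $v=u\pm\psi$, $\theta=\mp\nabla\psi$ gives
$\int_S\eta\cdot\nabla\psi=\ell(\psi)$. The choice $v=u$, $\theta=r1_A$, with
$r\in\mathbb Q^N$ and $A\subset S$ measurable, gives
$\eta\cdot r\le j(\cdot,\nabla u+r)-j(\cdot,\nabla u)$ a.e. By continuity in
$r$, $\eta$ is a flux of $u$.
\end{proof}

Convexity and (H$_2$) give $|\xi|\le c(1+|r|^{p-1})$ for $\xi\in\beta(t,x,r)$,
so every flux of a function in $U_p$ or $V_p$ belongs to $L^{p'}$. For
$u\in U_p$ and $w\in X$ we therefore have
\begin{equation}\label{sub}
w\in\partial\Phi_t(u)\iff u\text{ has a flux satisfying \eqref{green}}.
\end{equation}
The direct implication is Lemma \ref{flux}. For the converse, integrate
$\eta\cdot\nabla\psi\le j(t,x,\nabla u+\nabla\psi)-j(t,x,\nabla u)$ and use
\eqref{green} for $\psi\in U_p$.

\subsection{Existence and stability for the time-discretized system}

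Let $h=T/n$, $t_i=ih$, $I_i=[t_{i-1},t_i)$, with the point $T$ added to $I_n$,
and let $F_i=\frac1h\int_{I_i}F\,dt$. The scheme is that of \cite{BFM}.

\begin{definition}
The functions $y_1,\dots,y_n\in U_p$ are a \emph{weak solution to the
time-discretized system} if each $y_i$ has a flux $\eta_i$ at time $t_i$ such
that
\begin{equation}\label{scheme}
\int_\Omega\eta_i\cdot\nabla\psi\,dx=\la w_i,\psi\ra\ \text{ for all }\psi\in U_p,
\qquad w_i:=F_i-\frac{y_i-y_{i-1}}h .
\end{equation}
\end{definition}

\begin{proposition}\label{discrete}
System \eqref{scheme} has a unique weak solution, and for $0\le i\le n$
\begin{equation}\label{stab}
\Phi_{t_i}(y_i)+\frac h2\sum_{l=1}^i\|w_l\|^2\le
K:=e^{LT}\Big(\Phi_0(y_0)+\frac12\|F\|_T^2\Big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{sub}, the system is equivalent to
\begin{equation}\label{dvi}
\Phi_{t_i}(y_i)+\la w_i,v-y_i\ra\le\Phi_{t_i}(v)\quad\text{for all }v\in X.
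\end{equation}
This says that $y_i$ minimizes $\Phi_{t_i}(v)+\frac1{2h}\|v-y_{i-1}-hF_i\|^2$ on
$X$. By Lemma \ref{energy}, this functional is proper, lower semicontinuous,
coercive and strictly convex, so it has exactly one minimizer.

Take $v=y_{i-1}$ in \eqref{dvi}, and note that
\[
\la w_i,y_{i-1}-y_i\ra=h\la w_i,w_i-F_i\ra
\ge\frac h2\|w_i\|^2-\frac12\int_{I_i}\|F\|^2dt .
\]
By \eqref{ratio}, the left-hand side $a_i$ of \eqref{stab} then satisfies
$a_i\le e^{Lh}a_{i-1}+\frac12\int_{I_i}\|F\|^2dt$. Iterating, we get
\eqref{stab}.
\end{proof}

\subsection{Convergence of the scheme}

We set $y^h(t)=y_i$ and $w^h(t)=w_i$ for $t\in I_i$. The letter $C$ denotes
constants depending only on $L$, $T$ and $K$.

\begin{definition}\label{sol}
Let $y\in V_p$ have a flux $\eta$. We say that $y$ is a \emph{weak solution} to
\eqref{p1}--\eqref{p3} if
\begin{equation}\label{weak}
-\int_0^T\la y,\phi'\ra\,dt+\int_Q\eta\cdot\nabla\phi\,dxdt
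=\int_0^T\la F,\phi\ra\,dt+\la y_0,\phi(0)\ra
\end{equation}
for all $\phi\in V_p\cap W^{1,2}([0,T];X)$ with $\phi(T)=0$. We say that $y$ is a
\emph{strong solution} if $y\in W^{1,2}([0,T];X)$, $y(0)=y_0$ in $X$ and, for
a.e.\ $t$,
\begin{equation}\label{strong}
y_t-\nabla\cdot\eta=f\ \text{ a.e.\ in }\Omega,\qquad
\gamma(y)_t+\eta\cdot\nu=g\ \text{ a.e.\ on }\Gamma,
\end{equation}
that is, $\eta(t)$ satisfies \eqref{green} with $w=F(t)-y'(t)$. In that case
$\nabla\cdot\eta\in L^2(Q)$ and $\eta\cdot\nu\in L^2(\Sigma)$.
\end{definition}

The next statement contains \cite[Theorem 3.2]{BFM}.

\begin{theorem}\label{main}
Assume {\rm(H$_1$)}, {\rm(H$_2$)}, {\rm(H$_5$)}, and let $y_0\in U_p$,
$f\in L^2(Q)$, $g\in L^2(\Sigma)$. Then \eqref{p1}--\eqref{p3} has a unique
strong solution $y$. It is also a weak solution, $\Phi_t(y(t))\le K$ on $[0,T]$,
and
\begin{equation}\label{rate}
\sup_{0\le t\le T}\|y^h(t)-y(t)\|\le C\sqrt h .
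\end{equation}
In particular, $y^h\to y$ strongly in $L^r(Q)$ for $1\le r\le2$. If $\bar y$ is
the strong solution with data $\bar y_0$, $\bar F$, then
\begin{equation}\label{dep}
\|y(t)-\bar y(t)\|\le\|y_0-\bar y_0\|+\int_0^t\|F-\bar F\|\,ds,\quad t\in[0,T].
\end{equation}
\end{theorem}

\begin{proof}
\textbf{The limit of the scheme.} By \eqref{stab} and \eqref{ratio}, we have
$\|w^h\|_T\le C$ and $\Phi_t(y^h(t))\le e^{Lh}K$. For the same reasons we may
replace $t_i$ by $t\in I_i$ in \eqref{dvi}, with an error of order $h$:
\begin{equation}\label{avi}
\Phi_t(y^h(t))+\la w^h(t),v-y^h(t)\ra\le(1+Ch)\Phi_t(v)+Ch,\quad v\in X.
\end{equation}
We interpolate the $y_i$ using $F$ itself rather than its averages, by setting
\[
z^h(t)=y_0+\int_0^t(F-w^h)\,ds .
\]
Since $z^h(t_i)=y_i$, we have $\|z^h(t)-y^h(t)\|^2\le h\int_{I_i}\|F-w^h\|^2ds$
on $I_i$. Hence
\begin{equation}\label{close}
\sup_t\|z^h(t)-y^h(t)\|\le C\sqrt h,\qquad\|z^h-y^h\|_T\le Ch .
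\end{equation}

Let $k$ be another step size. Put $v=y^k(t)$ in \eqref{avi}, exchange $h$ and
$k$, and add the two inequalities. This gives
$-\la w^h-w^k,y^h-y^k\ra\le C(h+k)$ on $[0,T]$. As $(z^h-z^k)'=-(w^h-w^k)$, we
obtain
\begin{align*}
\frac12\|z^h(t)-z^k(t)\|^2&=-\int_0^t\la w^h-w^k,z^h-z^k\ra\,ds\\
&\le C(h+k)+\|w^h-w^k\|_T\big(\|z^h-y^h\|_T+\|z^k-y^k\|_T\big)\\
&\le C(h+k).
\end{align*}
Thus $z^h$ converges in $C([0,T];X)$ to some $y$ with $y(0)=y_0$. Letting
$k\to0$ and using \eqref{close}, we get \eqref{rate}. The derivatives $(z^h)'$
are bounded in $L^2(0,T;X)$, so $y\in W^{1,2}([0,T];X)$ and
\[
w^h\to w:=F-y'\quad\text{weakly in }L^2(0,T;X).
\]
By Lemma \ref{energy}, $\Phi_t(y(t))\le\liminf_{h\to0}\Phi_t(y^h(t))\le K$. In
particular $y$ stays in a sublevel set of $\Phi_0$, so it is weakly continuous
with values in the separable space $W^{1,1}(\Omega)$. It is therefore bounded and
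measurable in that space, and $y\in V_1$.

Now let $v\in V_1$ have finite energy, that is, $J(\nabla v)<\infty$ with $S=Q$.
Insert $v(t)$ in \eqref{avi}, integrate, and let $h\to0$. We use Fatou's lemma in
the first term, and the weak convergence of $w^h$ with \eqref{rate} in the
second. The result is
\begin{equation}\label{vi}
J(\nabla y)-\int_0^T\la w,y\ra\,dt\le J(\nabla v)-\int_0^T\la w,v\ra\,dt .
\end{equation}

\textbf{Weak and strong solution.} By (H$_2$), $y\in V_p$. By \eqref{vi} and
Lemma \ref{flux}, $y$ has a flux $\eta\in L^{p'}(Q)^N$ such that
\begin{equation}\label{el}
\int_Q\eta\cdot\nabla\phi\,dxdt=\int_0^T\la F-y',\phi\ra\,dt
\quad\text{for all }\phi\in V_p .
\end{equation}
An integration by parts in $t$ gives \eqref{weak}. Taking $\phi=\zeta(t)\psi(x)$,
with $\zeta\in C_c^1(0,T)$ and $\psi$ in a countable dense subset of
$C^1(\overline\Omega)$, gives \eqref{strong}.

\medskip

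\textbf{Uniqueness and dependence on the data.} Let $y$, $\bar y$ be any two
strong solutions, and put $w=F-y'$, $\bar w=\bar F-\bar y'$. By \eqref{sub},
$w(t)\in\partial\Phi_t(y(t))$ and $\bar w(t)\in\partial\Phi_t(\bar y(t))$ for
a.e.\ $t$. Hence
\begin{equation}\label{mono}
\la w-\bar w,y-\bar y\ra\ge0\quad\text{a.e.\ in }(0,T).
\end{equation}
It follows that
$\frac12\frac d{dt}\|y-\bar y\|^2\le\|F-\bar F\|\,\|y-\bar y\|$, which gives
\eqref{dep} and uniqueness.
\end{proof}

\begin{remark}
Definition \ref{sol} prescribes both components of $y(0)\in X$, as does the weak
formulation in \cite{BFM}. The class of strong solutions is the same if only the
first is prescribed. Indeed, $E(t)=\Phi_t(y(t))$ is integrable, and \eqref{sub},
\eqref{ratio} give
\[
E(t)\le e^{L\delta}E(t+\delta)+\|w(t)\|\,\|y(t+\delta)-y(t)\|.
\]
Integrating over $(0,a)$, where $a\in(0,T)$ is a Lebesgue point of $E$, we find
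$\int_0^\delta E\,dt=O(\delta)$. By Lemma \ref{energy}, $\Phi_0(y(0))<\infty$, so
the second component of $y(0)$ is the trace of the first.
\end{remark}

\section{The weakly coercive case}

We now assume (H$_1$), (H$_3$), (H$_5$) and $\Phi_0(y_0)<\infty$. Lemma
\ref{flux} is replaced by the following one.

\begin{lemma}\label{flux1}
Let $(S,V)$ be $(\Omega,U_1)$ or $(Q,V_1)$, let $\ell:V\to\R$ be linear, and let
$u$ minimize $J(\nabla v)-\ell(v)$ over $v\in V$. Then $u$ has a flux $\eta$
with $j^*(\cdot,\eta)\in L^1(S)$ such that, for $\psi,v\in V$,
\begin{align}
\int_S\eta\cdot\nabla\psi&=\ell(\psi)&&\text{if $\nabla\psi$ is bounded},
\label{eq1}\\
\int_S\eta\cdot\nabla(u-v)&\le\ell(u-v)&&\text{if }J(\nabla v)<\infty.
\label{ineq1}
\end{align}
\end{lemma}

\begin{proof}
Consider \eqref{value} on $L^\infty(S)^N$. Since $j$ is continuous, $m\le J$ is
again bounded above on bounded sets, and it has a subgradient $\Lambda$ at $0$.
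Taking $\theta=\pm kr1_A$ in $m(0)+\Lambda(\theta)\le J(\theta)$, we get
\[
\limsup_{|A|\to0}|\Lambda(r1_A)|\le\frac{J(0)-m(0)}k
\quad\text{for all }r\in\R^N,\ k>0.
\]
So this limit is $0$, and $A\mapsto\Lambda(r1_A)$ is countably additive and
absolutely continuous. By the Radon--Nikodym theorem and the density of simple
functions, $\Lambda$ is given by some $\eta\in L^1(S)^N$. Thus \eqref{mult} holds
for bounded $\theta$, and as before $\eta$ is a flux of $u$.

The choice $v=s\psi$, $\theta=-s\nabla\psi$, $s\to\pm\infty$, gives \eqref{eq1}.
The choice $\theta=1_{A_k}\nabla(u-v)$, where $A_k=\{|\nabla(u-v)|\le k\}$, gives
\[
\int_{A_k}\eta\cdot\nabla(u-v)\le\ell(u-v)+\int_{S\setminus A_k}j(\cdot,\nabla v).
\]
Since $\eta\cdot\nabla(u-v)\ge-j(\cdot,\nabla v)$, Fatou's lemma shows that
$\eta\cdot\nabla(u-v)$ is integrable and that \eqref{ineq1} holds. The case $v=0$
shows that $j^*(\cdot,\eta)=\eta\cdot\nabla u-j(\cdot,\nabla u)$ is integrable.
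\end{proof}

We define $y_i$ by \eqref{dvi}, that is, by minimization, as in
\cite[Proposition 4.2]{BFM}. By Lemma \ref{flux1}, these functions satisfy
\eqref{scheme} for all Lipschitz $\psi$.

\begin{definition}
\emph{Strong solutions} are defined as in Definition \ref{sol}, with the
condition $y\in V_p$ replaced by $y\in V_1$ and
$j(\cdot,\nabla y),\,j^*(\cdot,\eta)\in L^1(Q)$. A strong solution is an
\emph{energy solution} if, for all $v\in V_1$ of finite energy,
\begin{equation}\label{ens}
\int_Q\eta\cdot\nabla(y-v)\,dxdt\le\int_0^T\la F-y',y-v\ra\,dt .
\end{equation}
\end{definition}

In \eqref{weak}, a test function now means a function
$\phi\in V_1\cap W^{1,2}([0,T];X)$ with $\phi(T)=0$.

\begin{theorem}\label{main1}
Assume {\rm(H$_1$)}, {\rm(H$_3$)}, {\rm(H$_5$)} and $\Phi_0(y_0)<\infty$. Then
\eqref{p1}--\eqref{p3} has a unique energy solution $y$. It satisfies
\eqref{rate}, and it satisfies \eqref{weak} for test functions with bounded
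gradient. Any two energy solutions satisfy \eqref{dep}. Finally, a strong solution
which satisfies \eqref{weak} for all test functions of finite energy coincides
with $y$.
\end{theorem}

\begin{proof}
The argument leading from \eqref{dvi} to \eqref{rate} and \eqref{vi} used only
Lemma \ref{energy}, so it applies unchanged. Lemma \ref{flux1} then gives
\eqref{ens}, and \eqref{el} for bounded $\nabla\phi$. As before, \eqref{weak} and
\eqref{strong} follow.

Let $\bar y$ be another energy solution, and let $\zeta\in C_c^1(0,T)$,
$0\le\zeta\le1$. Take $v=y+\zeta(\bar y-y)$ in \eqref{ens}, and
$v=\bar y+\zeta(y-\bar y)$ in the inequality for $\bar y$. Adding, we get
\[
0\le\int_Q\zeta\,(\eta-\bar\eta)\cdot\nabla(y-\bar y)\,dxdt
\le\int_0^T\zeta\,\la w-\bar w,y-\bar y\ra\,dt .
\]
This gives \eqref{mono}, hence \eqref{dep} and uniqueness. If $\bar y$ is as in
the last assertion, the inequality for $\bar y$ just used follows from
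\eqref{weak}, by taking $\phi=\zeta\bar y$ and $\phi=\zeta y$ and subtracting. So
again $\bar y=y$.
\end{proof}

If (H$_4$) holds and $j(t,x,2r)\le c(1+j(t,x,r))$, as for the logarithmic
potential of the Introduction, then the functions of finite energy form a vector
space. In that case $v=y\pm\phi$ in \eqref{ens} gives \eqref{weak} for all test
functions of finite energy.

Theorem 4.4 of \cite{BFM} asserts existence and uniqueness under (H$_1$),
(H$_3$)--(H$_5$), without a condition such as \eqref{ens}. We show that, in this
generality, uniqueness fails if only smooth test functions are admitted, and
existence fails if all those of finite energy are admitted. The obstruction is of
Lavrentiev type (cf.\ Zhikov \cite{Zh}), and the fields below are built from a
radial cavitation map (cf.\ Ball \cite{Ba}).

\begin{example}
Let $\Omega$ be the unit disc, with polar coordinates $(\rho,\vartheta)$. Put
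$R=1+\sqrt\rho$ and
\[
u=R\cos\vartheta,\qquad
\eta=\frac R\rho\cos\vartheta\;e_\rho-R'\sin\vartheta\;e_\vartheta,\qquad
D=\eta\cdot\nabla u=\frac{RR'}\rho .
\]
We take $y_0=u$, $f=0$ and $g=\eta\cdot\nu=2\cos\vartheta$. Both $|\nabla u|$ and
$|\eta|$ lie between $R'$ and $R/\rho$, and
\begin{equation}\label{gap}
\int_\Omega D\,dx=3\pi,\qquad\int_\Gamma gu\,d\sigma=4\pi .
\end{equation}
Away from the origin $\nabla\cdot\eta=0$. For $v\in W^{1,1}(\Omega)$ and a.e.\
$\varepsilon$, Green's formula on $\{\rho>\varepsilon\}$ and an integration by
parts in $\vartheta$ therefore give
\begin{equation}\label{ann}
\Big|\int_\Gamma gv\,d\sigma-\int_{\rho>\varepsilon}\eta\cdot\nabla v\,dx\Big|
\le R(\varepsilon)\int_0^{2\pi}\varepsilon\,|\nabla v(\varepsilon,\vartheta)|\,
|\sin\vartheta|\,d\vartheta .
\end{equation}
In particular, \eqref{green} holds with $w=(0,g)$. Consider the potentials
\begin{align*}
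j_1(x,r)&=\max\Big\{\frac1{24}|r|^{3/2},\ |\eta(x)\cdot r|-\frac12D(x)\Big\},\\
j_2(x,r)&=j_1(x,r)+\rho^{-2}\big(|r|-|\nabla u(x)|\big)_+^2 .
\end{align*}
Both equal $|r|^{3/2}/24$ for $|r|\le R'/2$, and $R'\to\infty$ as $\rho\to0$, so
they extend continuously to $x=0$. They are convex, even, nonnegative and vanish
at $r=0$, and they satisfy (H$_1$), (H$_3$)--(H$_5$) as stated in \cite{BFM}.
Since $|\nabla u|^{3/2}/24\le\rho^{-3/2}/8\le D/4$, both are differentiable at
$r=\nabla u(x)$, with value $D/2$ and gradient $\eta(x)$. Thus in both cases
$\eta$ is the only flux of $u$, $j^*(\cdot,\eta)=D/2$, and $y(t)\equiv u$ is a
strong solution.

\medskip

\emph{Nonuniqueness for $j_1$.} The function $v=2u$ has finite energy, since
$j_1(x,2\nabla u)=3D/2$. By \eqref{gap}, it violates \eqref{ens} for $y\equiv u$.
So Theorem \ref{main1} provides a second strong solution with the same data.

\medskip

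\emph{Nonexistence for $j_2$.} Let $v\in U_1$ have finite energy, and set
$\mu=(|\nabla v|-|\nabla u|)_+$. Then $\eta\cdot\nabla v$ and $\mu/\rho$ are
integrable on $\Omega$. Hence
$\varepsilon\int_0^{2\pi}\mu(\varepsilon,\vartheta)\,d\vartheta\to0$ along a
sequence of radii $\varepsilon\to0$ for which \eqref{ann} holds. Also
$\varepsilon|\nabla u(\varepsilon,\vartheta)|\to|\sin\vartheta|$ uniformly. By
\eqref{ann} and \eqref{gap},
\[
\int_\Gamma gv\,d\sigma-\int_\Omega\eta\cdot\nabla v\,dx\le\pi
=\int_\Gamma gu\,d\sigma-\int_\Omega\eta\cdot\nabla u\,dx ,
\]
so $y\equiv u$ is the energy solution. By \eqref{gap}, it violates \eqref{weak}
for the finite energy test function $\phi=(1-t/T)u$. By the last assertion of
Theorem \ref{main1}, no strong solution satisfies \eqref{weak} for all test
functions of finite energy.
\end{example}

\end{document}
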